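\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\noindent\textbf{Proof:} }{\hfill$\square$\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\large\bf A short proof of the waiting time exponent}
\centerline{\large\bf for the lead in a branching Brownian motion}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
Let $\Theta_s$ be the time needed, after time $s$, for all the particles then
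alive in a branching Brownian motion to have had a descendant in the rightmost
position. Chen \cite{Chen} proved that $s^{-1}\log\Theta_s\to2+2\sqrt2$ almost
surely. We give a short proof, in which the upper bound comes from a single
fractional moment. Apart from first and second moment calculations, the only
input is Biggins' theorem on the size of level sets.
\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The model}

In a binary branching Brownian motion (BBM), particles follow independent
standard Brownian motions on $\mathbb R$, and each of them splits in two at rate
$1$. The process starts from one particle at the origin. We write $\cN(t)$ for
the population at time $t$, $X_v(r)$ for the position at time $r\le t$ of
$v\in\cN(t)$ or of its ancestor, and $(\cF_t)$ for the natural filtration. The
rightmost position is $R(t):=\max_{v\in\cN(t)}X_v(t)$.

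Bramson \cite{Bramson} located $R(t)$ at $\sqrt2t-\frac3{2\sqrt2}\log t$, up to
tight fluctuations. At exceptional times it is further right, and the
coefficient $\frac{3}{2\sqrt2}$ drops to $\frac1{2\sqrt2}$. This was found by Hu
and Shi \cite{HuShi} for branching random walks and proved by Roberts
\cite{Roberts} for BBM. Lalley and Sellke \cite{LS} showed that no particle is
left behind for good: each one eventually has a descendant at $R(t)$. The time
this takes was determined by Chen \cite{Chen}.

\subsection{The main problem}

The \emph{family} of $u\in\cN(s)$ consists of $u$ and its descendants, observed
from time $s$ on. Set
\[
\tau_u:=\inf\{t>0:\ \text{the family of $u$ has a particle at $R(s+t)$ at time $s+t$}\}
\]
and $\Theta_s:=\max_{u\in\cN(s)}\tau_u$. The problem is to find the growth rate
of $\Theta_s$. If $v\in\cN(s')$ belongs to the family of $u\in\cN(s)$, where
$s\le s'$, then
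\begin{equation}\label{mono}
s+\tau_u\le s'+\tau_v .
\end{equation}
In particular, $s+\Theta_s$ is nondecreasing in $s$.

\subsection{The main results}

We reprove both theorems of \cite{Chen}. The second is the main one, and its
proof does not use the first. Let $\ell(s)$ be the leftmost particle of $\cN(s)$.

\begin{theorem}[Chen]\label{left}
Almost surely, $\displaystyle\lim_{s\to\infty}\frac{\log\tau_{\ell(s)}}{s}=4$.
\end{theorem}

\begin{theorem}[Chen]\label{main}
Almost surely, $\displaystyle\lim_{s\to\infty}\frac{\log\Theta_s}{s}=2+2\sqrt2$.
\end{theorem}

\begin{remark}\rm
Here is the idea. Put $V_u(k):=2k-\sqrt2X_u(k)$. Up to lower order factors, we
show that $\PP[\tau_u>T\mid\cF_k]$ is at most $(e^{V_u(k)}/T)^\lambda$ for every
$0<\lambda<\sqrt2-1$. The sum of these bounds over $\cN(k)$ has mean
$e^{(1+\lambda)^2k}T^{-\lambda}$, and $(1+\lambda)^2/\lambda$ equals $2+2\sqrt2$
at $\lambda=\sqrt2-1$.
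\end{remark}

The proof in \cite{Chen} starts from Bramson's tail bound, the Hu--Shi--Roberts
theorem and an estimate from inside Roberts' proof. From these it derives
passage time and lower deviation estimates. For the upper bound it then cuts
$\cN(k)$ into spatial strips, distinguishes cases according to how slowly a
family grows and how far left it moves, and carries out a two-particle
computation in each strip. The fractional moment replaces all of this case
analysis. For the lower bound, we only ask a family to behave typically with
probability $\frac12$, because exponentially many families are available. No
lower deviation estimate is then needed.

Three ideas are taken from \cite{Chen}: waiting until a family has many members,
comparing it with the other families at a time when it is unusually far right,
and the scenario behind the lower bound (a particle that drifts left without
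splitting). The threshold $\sqrt2-1$ is familiar from the lower deviations of
$R(t)$ \cite{DS} and the small values of the derivative martingale
\cite{Hu,ChenHou}; we do not use those results. The estimates of Section 2 are
weak forms of known ones \cite{Bramson,HuShi,Roberts,AS}, and moments of
absorbed particles like those in Lemma \ref{second} appear in \cite{MP}. They
are quick to prove in the form we need, so we include the proofs.

Section 2 collects these estimates and Section 3 contains the fractional moment
argument. Theorems \ref{left} and \ref{main} are deduced in Sections 4 and 5.
Throughout, $j,k,n$ are integers, and $c,C$ are positive constants that may
depend on the fixed parameters $\eps,\delta,\lambda,\gamma$.

\section{The behavior of the rightmost position}

Call $V_v(t):=2t-\sqrt2X_v(t)$ the \emph{height} of $v$. The rightmost particle
is the lowest one. Set
\[
M(t):=\min_{v\in\cN(t)}V_v(t),\qquad M_*:=\inf_{t\ge0}M(t).
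\]
For $u\in\cN(s)$, a superscript $u$ refers to the family of $u$, with time
counted from $s$ and heights counted from $V_u(s)$. Given $\cF_s$, these
families are independent copies of the BBM. By continuity,
\begin{equation}\label{lead}
M(s+\tau_u)=V_u(s)+M^u(\tau_u)\qquad\text{if }\tau_u<\infty .
\end{equation}

Let $\beta$ be a Brownian motion with $\beta_0=0$ and $\EE\beta_t^2=2t$, so that
the height along a line of descent is distributed as $(2t+\beta_t)_{t\ge0}$. For
$a>0$, let $H_a$ be the hitting time of $-a$ by $\beta$. By the reflection
principle, the density $f_a$ of $H_a$ and the density $q_t(a,\cdot)$ of
$a+\beta_t$ on $\{H_a>t\}$ satisfy
\begin{equation}\label{dens}
f_a(t)=\frac{a\,e^{-a^2/4t}}{\sqrt{4\pi}\,t^{3/2}}\le\frac{a}{2t^{3/2}},\qquad
q_t(a,z)=\frac{e^{-(z-a)^2/4t}}{\sqrt{4\pi t}}\big(1-e^{-az/t}\big)\le\frac{az}{t^{3/2}} .
\end{equation}
The usual many-to-one lemma \cite{HR}, combined with Girsanov's formula, reads as
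follows.

\begin{lemma}[many-to-one]\label{mto}
For $t\ge0$ and every measurable $F\ge0$,
\[
\EE\sum_{v\in\cN(t)}F\big(V_v(r),\,r\le t\big)=\EE\big[e^{\beta_t}F(\beta_r,\,r\le t)\big].
\]
\end{lemma}
In particular,
\begin{equation}\label{exp}
\EE\sum_{v\in\cN(t)}e^{\lambda V_v(t)}=e^{(1+\lambda)^2t}\qquad(\lambda\in\mathbb R),
\end{equation}
and $W_t:=\sum_{v\in\cN(t)}e^{-V_v(t)}$ is a martingale of mean $1$. We also use
the classical law of large numbers for level sets, written in terms of heights.

\begin{fact}[Biggins \cite{Biggins}]\label{big}
The number of $v\in\cN(k)$ with $V_v(k)\le2\theta k$ (for fixed $0<\theta<1$), or
with $V_v(k)\ge2\theta k$ (for fixed $1<\theta<2$), is almost surely
$e^{(2\theta-\theta^2+o(1))k}$ as $k\to\infty$.
\end{fact}

\begin{lemma}\label{first}
For $x\in\mathbb R$, $a,b,t>0$, $K\ge1$ and $0<\eps<\frac12$,
\begin{align}
\PP[M_*\le-x]&\le e^{-x},\label{doob}\\
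\PP[M_*>-a,\ M(t)\le b-a]&\le ab^2e^{b-a}\,t^{-3/2},\label{ballot}\\
\PP\big[\exists t\ge0:\ M(t)\le(\tfrac12-\eps)\log(1+t)-K\big]&\le CKe^{-K}.\label{floor}
\end{align}
\end{lemma}

\begin{proof}
Since $e^{-M(t)}\le W_t$, Doob's inequality gives \eqref{doob}. By Lemma
\ref{mto}, the probability in \eqref{ballot} is at most
$\int_0^be^{z-a}q_t(a,z)\,dz$, and \eqref{dens} applies. Next, \eqref{doob} for
the families of the particles alive at time $r$ gives, for real $y$,
\[
\PP\Big[M_*>-K,\ \inf_{t\ge r}M(t)\le y\Big]
\le\EE\sum_{v\in\cN(r)}e^{y-V_v(r)}\mathbf 1_{\{\min_{[0,r]}V_v>-K\}}
=e^y\,\PP[H_K>r]\le\frac{Ke^y}{\sqrt r}.
\]
The event in \eqref{floor} requires either $M_*\le1-K$, or $M_*>-K$ and
$t\in[2^j,2^{j+1}]$ for some $j\ge0$. Taking $r=2^j$ and
$y=(\frac12-\eps)\log2^{j+2}-K$, we bound its probability by
$e^{1-K}+Ke^{-K}\sum_{j\ge0}2^{1-\eps j}$.
\end{proof}

\begin{lemma}\label{second}
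For every compact interval $I\subset[1,\infty)$ of positive length,
\[
\PP\big[\exists t\in I:\ M\le0\text{ on }[t,t+2]\big]\ge c\int_Ir^{-3/2}\,dr .
\]
\end{lemma}

\begin{proof}
Put $p:=\PP[H_1\in I]$, which is at least $c\int_Ir^{-3/2}dr$ by \eqref{dens}.
Freeze each particle when it reaches height $-1$, and let $Z$ count those frozen
during $I$. Then $\EE Z=p/e$. Indeed, for $t>\max I$, their descendants in the
original process contribute on average $p$ to $W_t$ by Lemma \ref{mto}, and
$e\,\EE Z$ by the branching property. In the same way, a particle at height
$z-1>-1$ at time $t$ contributes on average $g(t,z):=e^{-z}\,\PP[t+H_z\in I]$ to $Z$.

Sort the ordered pairs of frozen particles by the time at which their lines
split. Bounding one factor $g(t,z)$ by $e^{-z}$ and using the Markov property for
the other, we get
\[
\EE[Z(Z-1)]=2\int_0^\infty\EE\big[e^{\beta_t}g(t,1+\beta_t)^2;\,H_1>t\big]dt
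\le\frac2e\,\EE\Big[\int_0^{H_1}e^{-(1+\beta_t)}dt;\ H_1\in I\Big].
\]
The times $t$ within distance $1$ of $0$ or of $H_1$ contribute at most $2p$ to
the last expectation. By \eqref{dens}, the other times contribute
\[
\int_Idr\int_{1<t<r-1}dt\int_0^\infty q_t(1,z)\,e^{-z}f_z(r-t)\,dz
\le\int_Idr\int_{1<t<r-1}\frac{dt}{t^{3/2}(r-t)^{3/2}}
\le C\int_I\frac{dr}{r^{3/2}} .
\]
Hence $\EE Z^2\le Cp$, and $\PP[Z\ge1]\ge cp$ by the Cauchy--Schwarz inequality.
On $\{Z\ge1\}$ there is a first time in $I$ at which $M\le-1$. From that time,
follow one line of descent of the lowest particle. With a fixed positive
probability it stays below $0$ for two units of time.
\end{proof}

\begin{proposition}\label{roof}
Let $\eps>0$. Almost surely,
\begin{itemize}
\item[\rm(i)] $M(t)\le(\frac32+\eps)\log t$ for all large $t$;
\item[\rm(ii)] $\min_{t\in[n,2n]}M(t)\le(\frac12+\eps)\log n$ for all large $n$.
\end{itemize}
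\end{proposition}

\begin{proof}
Let $\alpha\in\{0,1\}$, $h:=(\frac32-\alpha+\eps)\log n$ and
$j:=\lfloor h/(2\theta)\rfloor$. If $\theta>0$ is small enough, Fact \ref{big}
shows that almost surely, for large $n$, the number of particles of $\cN(j)$ with
height at most $h$ is at least
$e^{(1-\theta/2+o(1))h}\ge n^{3/2-\alpha+\eps/2}$. Apply Lemma \ref{second} to
their families with $I=[n-j,n-j+n^\alpha]$. Each of them, independently given
$\cF_j$ and with probability at least $cn^{\alpha-3/2}$, forces
\[
M\le h\ \text{ on }[t,t+2]\quad\text{for some }t\in[n,n+n^\alpha].
\]
The probability that there are this many families and all of them fail is at
most $\exp(-cn^{\eps/2})$. By the Borel--Cantelli lemma, the display holds for
all large $n$. The case $\alpha=1$ gives (ii). The case $\alpha=0$ gives (i),
since then $[t,t+2]\supset[n+1,n+2]$.
\end{proof}

Part (i) and the inequality $\log(1+t)\ge\log(s+t)-\log s$, valid for $s\ge1$ and
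$t\ge0$, give the following.

\begin{corollary}\label{late}
Let $0<\eps<\frac12$. Almost surely, for all large $s$, all $t\ge0$ and all real $h$,
\[
M(s+t)\ge h+(\tfrac12-\eps)\log(1+t)\quad\Longrightarrow\quad
(1+2\eps)\log(s+t)\ge h-\log s .
\]
\end{corollary}

\section{The case of one family against all the others}

\begin{proposition}\label{key}
Let $0<\lambda<\sqrt2-1$ and $\kappa>0$. For each $k$, let $\cA_k\subset\cN(k)$ be
$\cF_k$-measurable, with $\EE\sum_{u\in\cA_k}e^{\lambda V_u(k)}\le e^{\kappa k}$.
Then, almost surely,
\[
\limsup_{k\to\infty}\frac1k\max_{u\in\cA_k}\log\tau_u\le\frac\kappa\lambda .
\]
\end{proposition}

\begin{proof}
Fix $\gamma>\kappa/\lambda$, and $\eps\in(0,1)$ such that
$\lambda\gamma(1-\eps)>\kappa$. Let $k$ be large, $T:=\lceil e^{\gamma k}\rceil$
and $n:=k^2$.

\smallskip
\emph{Step 1: a family gets low.} Let $\sigma$ be the first time the BBM has $n$
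particles, and let $Y:=\max_{v\in\cN(\sigma)}V_v(\sigma)$. Since $\#\cN(t)$ is
geometric with parameter $e^{-t}$, we have $\PP[\sigma>t]\le ne^{-t}$. Given the
genealogy and the branching times, each of the $n$ heights at time $\sigma$ is
Gaussian with mean and variance $2\sigma$. The condition on $\lambda$ says
that $2\lambda+\lambda^2<1$, so
\begin{equation}\label{Y}
\EE e^{\lambda Y}\le n\,\EE e^{(2\lambda+\lambda^2)\sigma}\le Cn^2=Ck^4 .
\end{equation}
Define, with $\inf\emptyset=\infty$,
\[
S:=\inf\big\{t\in[T,3T]:\ M(t)\le Y+(\tfrac12+\eps)\log T\big\}.
\]
By Proposition \ref{roof}(ii), each of the $n$ independent families started at
time $\sigma$ has $\min_{[T,2T]}M^v\le(\frac12+\eps)\log T$ with probability at
least $\frac12$. If one of them does and $\sigma\le T$, then $S<\infty$. Thus
\begin{equation}\label{S}
\PP[S=\infty]\le ne^{-T}+2^{-n}\le2^{1-k^2}.
\end{equation}

\emph{Step 2: the others are then higher.} Let
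\[
D_k:=\sum_{w\in\cN(k)}(V_w(k)+k)_+\,e^{-V_w(k)},\qquad
\Xi_k:=\{M_*>-k,\ D_k\le k^3\}.
\]
Lemma \ref{mto} gives $\EE D_k=\EE(\beta_k+k)_+\le3k$. With \eqref{doob}, this
yields $\PP[\Xi_k^c]\le e^{-k}+3k^{-2}$.

Take $u\in\cN(k)$, and condition on the $\sigma$-field $\mathcal G$ generated by
$\cF_k$ and the whole family of $u$. This fixes the time $S^u$ and the level
\[
y:=V_u(k)+Y^u+(\tfrac12+\eps)\log T,
\]
while the other families remain independent copies of the BBM. If $S^u<\infty$
and $\tau_u>3T$, then some $w\in\cN(k)\setminus\{u\}$ has
$V_w(k)+M^w(S^u)\le y$. On $\Xi_k$ we also have $V_w(k)+M^w_*>-k$. Apply
\eqref{ballot} with $a=V_w(k)+k$, $b=y+k$ and $t=S^u\ge T$ (the event is empty
unless $a,b>0$), and sum over $w$. This gives
\[
\PP[\tau_u>3T,\ S^u<\infty,\ \Xi_k\mid\mathcal G]\le k^3(y+k)_+^2\,x,
\qquad x:=e^yT^{-3/2}=\frac{e^{V_u(k)+Y^u}}{T^{1-\eps}} .
\]
If $x\le1$, then $y\le Ck$ and $x\le x^\lambda$, so the probability is at most
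$Ck^5x^\lambda$. If $x>1$, this bound is trivial. Since $Y^u$ is a copy of $Y$
independent of $\cF_k$, it follows from \eqref{Y} that
\[
\PP[\tau_u>3T,\ S^u<\infty,\ \Xi_k\mid\cF_k]\le Ck^9\,e^{\lambda V_u(k)}\,T^{-\lambda(1-\eps)} .
\]

\emph{Step 3: summation.} Summing over $u\in\cA_k$, and using \eqref{S} and
$\EE\#\cN(k)=e^k$, we obtain
\[
\PP[\exists u\in\cA_k:\ \tau_u>3T]\le
\PP[\Xi_k^c]+e^k\,2^{1-k^2}+Ck^9e^{(\kappa-\lambda\gamma(1-\eps))k}.
\]
This is summable in $k$. Apply the Borel--Cantelli lemma and let
$\gamma\downarrow\kappa/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{left}}

Fix $0<\delta<\frac12$ and let $\cA_k:=\{u\in\cN(k):V_u(k)\ge(4-\delta)k\}$. For
$0\le\lambda\le1$, \eqref{exp} gives
\[
\EE\sum_{u\in\cA_k}e^{\lambda V_u(k)}\le e^{-(1-\lambda)(4-\delta)k}\,
\EE\sum_{u\in\cN(k)}e^{V_u(k)}\le e^{(4\lambda+\delta)k}.
\]
With $\lambda=\frac13$, Proposition \ref{key} applies and $\kappa/\lambda=4+3\delta$.
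With $\lambda=0$, we get $\EE\#\cA_k\le e^{\delta k}$. So by \eqref{floor} with
$K=2\delta k$ and the Borel--Cantelli lemma, for large $k$ every $u\in\cA_k$ satisfies
\[
V_u(k)+M^u(t)\ge(4-3\delta)k+(\tfrac12-\delta)\log(1+t)\quad\text{for all }t\ge0,
\]
and we may use \eqref{lead} and Corollary \ref{late}. Altogether, almost surely
and uniformly in $u\in\cA_k$,
\begin{equation}\label{both}
\frac{4-3\delta}{1+2\delta}-o(1)\le\frac{\log\tau_u}{k}\le4+3\delta+o(1).
\end{equation}

By \eqref{doob} and Proposition \ref{roof}(i), $M(s)=o(s)$, that is,
$R(s)/s\to\sqrt2$. By symmetry, $V_{\ell(s)}(s)/s\to4$. The probability that the
height along some line of descent oscillates by more than $\delta k/2$ during
$[k,k+1]$ is at most $Ce^{k-ck^2}$, which is summable. Hence, for large $k$ and
all $s\in[k,k+1]$, the particle $\ell(s)$ has its ancestor in $\cA_k$ and a
descendant in $\cA_{k+1}$. The theorem follows from \eqref{mono} and
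\eqref{both} on letting $\delta\downarrow0$. \hfill$\square$

\section{Proof of Theorem \ref{main}}

Since $s+\Theta_s$ is nondecreasing, we may let $s\to\infty$ along the integers.

\subsection{The lower bound of Theorem \ref{main}}

Fix $0<\eps<\frac12$ and $0<\rho<1/\sqrt2$, and put $r:=\rho k$. Choose $K$ so
that the probability in \eqref{floor} is at most $\frac12$. Let $\Gamma_k$ be the
event that
\[
M_*>-k\qquad\text{and}\qquad
M(r+t)\ge2\sqrt2\,r+(\tfrac12-\eps)\log(1+t)-K\quad\text{for all }t\ge0 .
\]
The second condition holds if the initial particle does not split before time
$r$, has height at least $2\sqrt2\,r$ at that time, and then starts a family that
avoids the event in \eqref{floor}. By \eqref{doob} and the Gaussian tail estimate,
\[
\PP[\Gamma_k]\ge\tfrac12\,e^{-r}\,\PP\big[2r+\beta_r\ge2\sqrt2\,r\big]-e^{-k}
=e^{-(4-2\sqrt2+o(1))\rho k}-e^{-k}.
\]
Because $\rho<1/\sqrt2$, we can choose $\eta$ with
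$(4-2\sqrt2)\rho<\eta<2\sqrt2-2$. As $\eta<1$, we get
$\PP[\Gamma_k]\ge e^{-\eta k}$ for large $k$.

By Fact \ref{big} with $\theta=\sqrt2$, almost surely for large $k$, at least
$ke^{\eta k}$ particles $u\in\cN(k)$ have $V_u(k)\ge2\sqrt2\,k$. The probability
that there are this many and none of their families realizes $\Gamma_k$ is at most
$e^{-k}$. So almost surely, for large $k$, some $u\in\cN(k)$ has
$V_u(k)\ge2\sqrt2\,k$ and a family that realizes $\Gamma_k$.

For $t\le r$, this particle satisfies $V_u(k)+M^u(t)>k$, whereas
$M(k+t)\le2\log(2k)$ by Proposition \ref{roof}(i). Hence $\tau_u\ge r$. If
$\tau_u<\infty$, then \eqref{lead} gives
\[
M(k+\tau_u)\ge2\sqrt2\,(k+r)-K+(\tfrac12-\eps)\log(1+\tau_u-r).
\]
By Corollary \ref{late} with $s=k+r$ and $t=\tau_u-r$,
\[
(1+2\eps)\log(k+\Theta_k)\ge2\sqrt2\,(1+\rho)k-K-\log(2k),
\]
which is also true if $\tau_u=\infty$. Letting $\eps\downarrow0$ and
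$\rho\uparrow1/\sqrt2$, we conclude that
$\liminf_k k^{-1}\log\Theta_k\ge2\sqrt2+2$ almost surely. \hfill$\square$

\subsection{The upper bound of Theorem \ref{main}}

By \eqref{exp}, Proposition \ref{key} applies to $\cA_k=\cN(k)$ with
$\kappa=(1+\lambda)^2$. Letting $\lambda\uparrow\sqrt2-1$, we obtain, almost surely,
\[
\limsup_{k\to\infty}\frac{\log\Theta_k}{k}\le\frac{2}{\sqrt2-1}=2+2\sqrt2 .
\qquad\square
\]

\end{document}
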